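# The corrected likelihood ratio test for covariance matrices beyond the fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Jiang, Yao and Zheng corrected the likelihood ratio test for equality of covariance matrices, assuming finite fourth moments and $p/n_j\to y_j\in(0,1)$. We show that in this regime a deterministic centering yields their normal limit if and only if the entries satisfy $t^4\mathbb P(|\xi|>t)\to0$. We then construct a data-driven, affine-invariant correction that restores the limit whenever $t^3\mathbb P(|\xi|>t)\to0$. It remains valid up to $p=\min_j n_j-1$. With finite fourth moments it is valid at every rate $p\to\infty$.

## 1. Setting and previous results

Fix $k\ge2$. Partition $\{1,\dots,N\}$ into groups $I_1,\dots,I_k$ of sizes $n_j$, and put $\gamma_j=n_j/N$. Under the null hypothesis of equal covariances we observe
$$y_a=b_j+\Gamma X_a\in\mathbb R^p,\qquad a\in I_j .$$
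The means $b_j$ and the invertible matrix $\Gamma$ are unknown. The $p\times N$ matrix $X=(x_{ia})$ has columns $X_a$, rows $x_i$, and independent entries, with $x_{ia}$ distributed as $\xi_j$ for $a\in I_j$. We always assume:

**(A)** The $\xi_j$ are fixed real random variables with mean 0 and variance 1. The $\gamma_j$ are bounded away from 0, $p\to\infty$, and $p<\min_j n_j$.

Let $A_j=\sum_{a\in I_j}(y_a-\bar y_j)(y_a-\bar y_j)^\top$ and $A=\sum_jA_j$. Put $m_j=n_j-1$, $m=N-k$ and $c_j=m_j/m$. The likelihood ratio statistic, with Bartlett's degrees of freedom, is
$$T=\log\det(A/m)-\sum_jc_j\log\det(A_j/m_j).$$
Statistics are set to 0 when a matrix involved is singular. The proofs show that this has vanishing probability. With $g(y)=-\log(1-y)-y$, define
$$\lambda(r)=\sum_{i=0}^{p-1}\Big[\log\Big(1-\frac ir\Big)-\frac1{r-i}+\frac1r\Big],\qquad \mu=\lambda(m)-\sum_jc_j\lambda(m_j),$$
$$\sigma^2=2\sum_j\gamma_j^2g(p/n_j)-2g(p/N).$$

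The main theorem of Bai, Jiang, Yao and Zheng [1, Theorem 4.1], as adjusted for unknown means and unequal kurtoses by Zheng, Bai and Yao [2], can be written as follows. If $k=2$, $p/n_j\to y_j\in(0,1)$ and $\mathbb E\xi_j^4<\infty$, then
$$\frac1\sigma\Big(T-\mu-\frac p{2N}\sum_j(1-\gamma_j)(\mathbb E\xi_j^4-1)\Big)\Rightarrow N(0,1).\tag{1}$$

The strongest later results that I know are these.

- **Non-Gaussian data.** Dörnemann [4] treats several groups. She assumes known means, a common continuous law with $4+\delta$ moments, $\inf p/N>0$ and $\sup p/n_j<1$. Zhang, Hu and Bai [3] treat a modified two-sample statistic that allows $p>n_j$. Yin [8] treats the one-sample test at general growth rates. Both assume finite fourth moments.
- **Gaussian data.** The ratios $p/n_j$ may tend to 0 or 1, and $k$ may grow [5, 6, 7].
- **A single determinant.** The nearly singular case is treated under fourth moments in [9, 10]. For square matrices, Liu, Shao, Shi and Xu [11] weaken the fourth moment by powers of a logarithm. Li, Liu, Xie and Zhou [13], extending Heiny and Parolya [12], prove a CLT for the log-determinant of a sample *correlation* matrix. They assume regularly varying tails, $t^3\mathbb P(|\xi|>t)\to0$ and $p/n\to y\in(0,1]$.

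The results on a single determinant do not give the law of $T$, which involves several dependent determinants. Moreover, the self-normalization in [12, 13] cannot be carried out on the data here, because $\Gamma$ is unknown.

## 2. New results

Let $K=\max_j\mathbb E[\xi_j^2\min(\xi_j^2,N)]$. Our tail condition is:

**(H)** $t^3\mathbb P(|\xi_j|>t)\to0$ as $t\to\infty$ for every $j$, and $K=o(\sqrt p)$.

The first condition gives $K=o(\sqrt N)$, so the second is automatic when $p\asymp N$. If the fourth moments are finite, (H) holds at every rate $p\to\infty$. No symmetry, density or regular variation is assumed.

Fix a smooth $\ell:\mathbb R\to\mathbb R$ that equals $\log$ on $[1/2,\infty)$ and has bounded derivatives of every positive order. Put
$$f_j(u)=\ell(1+u)-\gamma_j\,\ell(1+u/\gamma_j).$$
Then $f_j(0)=f_j'(0)=0$ and $f_j''(0)=1/\gamma_j-1$. Also, $f_j$ is nonnegative on $[-\gamma_j/2,\infty)$ and strictly increasing on $[0,\infty)$.

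**The correction.** Split each group into two halves whose sizes differ by at most one. For a half $J$, let $A^{(J)}$ be the matrix $A$ computed from the observations outside $J$, and let $d_J=m-|J|-p$. For $a\in J$ put
$$D_a=(y_a-\bar y_J)^\top (A^{(J)})^{-1}(y_a-\bar y_J),\qquad \hat u_a=\frac{d_J}N\,(D_a-\bar D_J),$$
where bars denote averages over $J$. Define
$$\widehat\Psi=\sum_j\ \sum_{\text{halves }J\subset I_j}\Big[\sum_{a\in J}f_j(\hat u_a)-\frac{(1-\gamma_j)|J|p^2}{\gamma_jN^2d_J}\Big].$$
This statistic is affine invariant and involves no unknown parameter.

**Theorem 1.** Under (A) and (H),
$$(T-\mu-\widehat\Psi)/\sigma\Rightarrow N(0,1).$$

Behind Theorem 1 is a decomposition of $T$ into a universal Gaussian part and an asymptotically independent sum over entries. Put
$$u_{ia}=\frac{x_{ia}^2-1}N,\qquad \Psi=\sum_j\sum_{a\in I_j}\sum_{i=1}^pf_j(u_{ia}).$$

**Theorem 2.** Under (A) and (H), the variable $G=(T-\mu-\Psi)/\sigma$ satisfies
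$$\mathbb E[e^{\mathrm isG}\mid\Psi]\to e^{-s^2/2}\quad\text{in probability, for every } s\in\mathbb R.$$
If the fourth moments are finite, then (1) holds under (A) alone.

The next theorem shows that a random correction is necessary. It assumes only finite variances.

**Theorem 3.** Assume (A), $p/n_j\to y_j\in(0,1)$, and that consecutive values of $N$ have bounded ratio. Let $y=\lim p/N$.

(a) There are constants $a_N$ with $(T-a_N)/\sigma\Rightarrow N(0,1)$ if and only if $t^4\mathbb P(|\xi_j|>t)\to0$ for all $j$. The sequence $T-\mu$ is tight if and only if all fourth moments are finite.

(b) If $t^4\mathbb P(|\xi_j|>t)\to\theta_j\in[0,\infty)$ for all $j$, then $T-\mu-\mathbb E\Psi$ converges to the law with characteristic function
$$\exp\Big\{-\frac{\sigma^2s^2}2+2y\sum_j\gamma_j\theta_j\int_0^\infty\big(e^{\mathrm isf_j(u)}-1-\mathrm isf_j(u)\big)\frac{du}{u^3}\Big\},$$
where $\sigma,\gamma_j,f_j$ denote their limits.

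(c) If $\bar F(t)=\sum_j\mathbb P(|\xi_j|>t)$ is regularly varying with index $-\alpha$, where $2<\alpha<4$, then $\operatorname{Var}\Psi\asymp N^2\bar F(\sqrt N)\to\infty$. For suitable constants $a_N$, $(T-a_N)/\sqrt{\operatorname{Var}\Psi}\Rightarrow N(0,1)$.

For example, with standardized Student entries having $\nu\in(3,4]$ degrees of freedom, no deterministic centering rescues (1), but Theorem 1 applies. Under finite fourth moments, the proofs show that the statistics in Theorem 1 and (1) differ by $o_P(1)$. They therefore have the same asymptotic power against contiguous alternatives.

Section 8 gives the one-sample versions of Theorems 1 and 2. I do not claim that the exponent 3 in Theorem 1 is optimal.

The proof uses Girko's method of perpendiculars, as in [4, 9, 10], and normalizes rows as in [12, 13]. The main additional ingredients are a recursion for the diagonals of the projections, a conditioning on order statistics, and the estimator $\widehat\Psi$.

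## 3. Tools

By invariance, take $b_j=0$ and $\Gamma=I$. The constants $c,C>0$ do not depend on $N$, which is assumed large. Since $g(p/N)\le\gamma_j^2g(p/n_j)$ for each $j$,
$$\sigma^2\ge\sum_j\gamma_j^2g(p/n_j)\ge cp^2/N^2 .$$

Put $\kappa=K/N$ and $\phi(u)=\min(|u|,|u|^2)$. Under (A) we have $K\ge1/2$, $\kappa\to0$ and $\mathbb E\phi(u_{ia})\le C\kappa/N$. Under (H) we also have $\mathbb E|\xi_j|^{5/2}<\infty$ and
$$\kappa=o(N^{-1/2}),\qquad p\kappa^2+\sqrt p\,\kappa=o(p/N).\tag{2}$$

Let $z_a$ be independent centered vectors with $\sum_a\mathbb E\phi(z_a)\le\varepsilon$. Splitting each at $|z_a|=1$ and recentering gives
$$\mathbb E\phi\Big(\sum_az_a\Big)\le C\varepsilon,\qquad \sum_az_a=O_P(\sqrt\varepsilon+\varepsilon).\tag{3}$$
If $z$ is centered and the first two derivatives of $F$ are bounded by $b$, Taylor's formula gives
$$|\mathbb EF(z)-F(0)|\le Cb\,\mathbb E\phi(z).\tag{4}$$

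**Lemma 1.** Let $z_a\in\mathbb R^k$ be as in (3). Let $F(0)=0$, and let $F$ have bounded derivatives of orders 1 to 4. Then $\mathcal R=F(\sum_az_a)-\sum_aF(z_a)$ satisfies
$$|\mathbb E\mathcal R|+\mathbb E\mathcal R^2\le C\varepsilon^2 .$$

*Proof.* Let $\Theta(u,z)=F(u+z)-F(u)-F(z)$ and $s_a=\sum_{b<a}z_b$, so that $\mathcal R=\sum_a\Theta(s_a,z_a)$. We have $|\Theta|\le C\min(|u|,|z|,|u||z|)$, and hence $\Theta^2\le C\phi(u)\phi(z)$.

Let $\Theta_a(u)=\mathbb E\Theta(u,z_a)$. By (4), $\Theta_a$ and its first two derivatives are bounded by $C\mathbb E\phi(z_a)$. Also $\Theta_a(0)=0$. So (3) and (4) give $|\mathbb E\Theta_a(s_a)|\le C\varepsilon\,\mathbb E\phi(z_a)$, which bounds the mean.

For the second moment, $|\sum_a\Theta_a(s_a)|\le C\varepsilon$. The remaining terms $\Theta(s_a,z_a)-\Theta_a(s_a)$ are martingale differences with total variance at most $C\varepsilon^2$. ∎

Now let $x$ have at most $N$ independent entries, each distributed as some $\xi_j$. For a symmetric matrix $M$, let $M^\circ$ be its off-diagonal part and put
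$$V(M)=\|M\|_F^2+K\sum_aM_{aa}^2 .$$
Let $r_a=(x_a^2-N)_+$. Then $\mathbb Er_a\le\kappa$, $\operatorname{Var}\min(x_a^2,N)\le K$ and $\mathbb P(r\ne0)\le\kappa$. Therefore
$$x^\top Mx-\operatorname{tr}M=Y_M+\sum_aM_{aa}(r_a-\mathbb Er_a),\qquad \mathbb EY_M^2\le CV(M).\tag{5}$$
The last sum has $L^1$ norm at most $2\kappa\sum_a|M_{aa}|\le2\sqrt{\kappa V(M)}$.

**Lemma 2.**

(a) $\mathbb E\phi(x^\top Mx-\operatorname{tr}M)\le C(V(M)+\kappa)$.

(b) If $\operatorname{tr}M=0$ and $h$ is a bounded random variable, then $|\mathbb E[h\,x^\top Mx]|\le C\sqrt{V(M)}\,(\|h\|_2+\sqrt\kappa\|h\|_\infty)$.

(c) $\mathbb E(x^\top M^\circ x)^2=2\|M^\circ\|_F^2$. Under (H), $\|x^\top M^\circ x\|_{5/2}\le C\|M^\circ\|_F$, whatever the length of $x$.

(d) If $P$ is an orthogonal projection of rank $d$, then $\mathbb P(x^\top Px<d/16)\le Ce^{-cd}$.

*Proof.* Parts (a) and (b) follow from (5). The identity in (c) is a direct expansion. The bound follows by applying twice the Burkholder inequality $\|\sum_a\eta_a\|_{5/2}^2\le C\sum_a\|\eta_a\|_{5/2}^2$ for martingale differences.

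For (d) we follow an argument of Tao and Vu. Choose $L$ with $\mathbb P(|\xi_j|>L)\le1/4$ and $\operatorname{Var}(\xi_j\mid|\xi_j|\le L)\ge1/2$ for all $j$. By Hoeffding's inequality, $\sum_aP_{aa}1_{\{|x_a|\le L\}}\ge d/2$ except with probability $e^{-d/8}$. Condition on such a set of small entries and on the values of the others. Then $\mathbb E\|Px\|^2\ge d/4$. The function $\|Px\|$ is convex and 1-Lipschitz in independent bounded variables. By Talagrand's inequality it has subgaussian deviations of constant scale about its root mean square, which proves (d). ∎

## 4. The diagonals of the projections

A *block* $I$ is a disjoint union of at most $k$ *cells*. Each cell lies in one group and has size at least $cN$. Let $n=|I|$, let $\nu$ be $n$ minus the number of cells, and assume $p\le\nu$. Let $A_I$ be the within-cell matrix of sums of squares and products. Call $I$ a *bulk* block if $\nu-p\ge cN$.

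Restrict the rows to $I$. Let $P_i$ project onto the orthogonal complement of the cell indicators and of $x_1,\dots,x_{i-1}$. If a row lies in the span of the preceding vectors, remove a measurably chosen direction instead. Thus $P_i$ always has rank $d_i=\nu-i+1$. Put
$$Q_i=P_i/d_i,\qquad Z_i=x_i^\top Q_ix_i,\qquad\text{so that}\quad \det A_I=\prod_{i\le p}d_iZ_i .$$

Let $q_i$ be the diagonal of $Q_i$, a probability vector. Define
$$\Delta_i=n\|q_i-\mathbf 1/n\|^2=n\|q_i\|^2-1\le n/d_i,\qquad t_{iJ}=\sum_{a\in J}q_{ia}\quad(J\text{ a cell}).$$
Let $\mathcal F_i$ be generated by the first $i$ rows of $X$, and write $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{i-1}]$. Put $d_*=\lceil\log\log N\rceil$ and $p_I=\min(p,\nu-d_*)$.

**Lemma 3.**

(a) For a bulk block, under (A) alone and uniformly in $i\le p$,
$$\mathbb E\Delta_i\le C\kappa p/N,\qquad \mathbb E\big|t_{iJ}-|J|/n\big|\le C(p\kappa+\sqrt p)/N .$$

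(b) For any block, under (H), there are decreasing events $\mathcal A_i\in\mathcal F_{i-1}$ on which $\Delta_i\le C$ and $Z_l\ge1/16$ for $l<i$, such that
$$\mathbb P(\mathcal A_{p_I+1})\to1,\qquad \kappa\sum_{i\le p_I}\mathbb E[\Delta_i1_{\mathcal A_i}]=o(p^2/N^2).$$

*Proof.* Fix a constant $L\ge1$. For part (a), take $L\ge n/(\nu-p)$. Let $\mathcal E_i=\{Z_i\ge1/16\}$ if $d_i\ge\sqrt n$. If $d_i<\sqrt n$, require in addition that $r=0$ for row $i$. Put
$$\mathcal A_i=\{\Delta_l\le L\text{ for all }l\le i\}\cap\bigcap_{l<i}\mathcal E_l,\qquad \eta_i=\sqrt n\,(q_{i+1}-q_i)1_{\mathcal A_i\cap\mathcal E_i}.$$

Condition on $\mathcal F_{i-1}$, work on $\mathcal A_i$, and drop the index $i$. On $\mathcal E_i$,
$$q_{i+1}-q_i=\frac{q-v}{d-1},\qquad v_a=\frac{(Px)_a^2}{dZ}.$$
Let $\Pi=(P_{ab}^2)_{a,b}$, $\theta=\|\Pi\|_{\rm op}$ and $\omega=n\|\Pi\|_F^2/d^2$. The row sums of $\Pi$ are $P_{aa}\le1$, and $\|\Pi\|_F\le\sum_aP_{aa}^2\le Cd^2/n$. Also
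$$\|\Pi\|_F^2\le\sum_{a,b}P_{ab}^2P_{aa}P_{bb}\le\sum_aP_{aa}^3\le4\sum_a\big[(d/n)^3+(P_{aa}-d/n)^2\big].$$
Hence
$$d/n\le\theta\le\min(1,Cd^2/n),\qquad \omega\le C\min(d^2/n,\ d/n+\Delta).\tag{6}$$

*Drift.* For a unit vector $b$, we have $\langle b,v-q\rangle=x^\top Mx/Z$, where
$$M=d^{-1}P\operatorname{diag}(b)P-\langle b,q\rangle Q .$$
This matrix is traceless, and $\|M\|_F^2\le b^\top\Pi b/d^2\le\theta/d^2$. Its diagonal $\Pi b/d-\langle b,q\rangle q$ has norm at most $C\theta/d$. So $V(M)\le C(\theta+K\theta^2)/d^2$.

The variable $h=1_{\mathcal E}/Z-1$, equal to $-1$ off $\mathcal E$, is bounded. It satisfies $h^2\le C\phi(Z-1)+1_{\{r\ne0\}}$. By Lemma 2(a), $\mathbb E_ih^2\le C(\kappa+1/d)$. Lemma 2(b) and (6) now give
$$\|\mathbb E_i\eta_i\|\le\beta_i:=\begin{cases}C\big(Kd^{-2}+\sqrt{nK}\,d^{-5/2}\big),&d\ge\sqrt n,\\ C\big(d^{-3/2}+\sqrt{\kappa/d}\big),&d<\sqrt n.\end{cases}\tag{7}$$
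The second case occurs only in part (b), and there we used $\kappa\le C/d$.

*Second moment.* Apply (5) to each form $(Px)_a^2$. This gives
$$(Px)_a^2\le P_{aa}+|Y_a|+(\Pi r)_a,\qquad \mathbb E_i\|Y\|^2\le C(d^2/n+K\|\Pi\|_F^2).$$
Since $\|v\|\le1$ and $\min(1,s^2)\le s$ for $s\ge0$, on $\mathcal E$ we have
$$\|v\|^2\le C\big(1/n+\|Y\|^2/d^2+\|\Pi r\|/d\big).$$
Moreover $\mathbb E_i\|\Pi r\|\le\kappa\sqrt n\|\Pi\|_F$, and $r=0$ on $\mathcal E$ when $d<\sqrt n$. By (6),
$$\mathbb E_i\|\eta_i\|^2\le\begin{cases}Cd^{-2}\big(1+K\sqrt{d/n+\Delta}\big),&d\ge\sqrt n,\\ C(d^{-2}+\kappa),&d<\sqrt n.\end{cases}\tag{8}$$

*Summation.* Let $\rho_i=\|\sqrt n(q_1-\mathbf 1/n)+\sum_{l<i}\eta_l\|$. Then $\rho_1^2=\Delta_1=O(N^{-2})$, and $\rho_i^2=\Delta_i$ on $\mathcal A_{i-1}\cap\mathcal E_{i-1}$. Doob's inequality gives
$$\mathbb E\max_{l\le i}\rho_l^2\le C\Big[N^{-2}+\sum_{l<i}\mathbb E\|\eta_l\|^2+\Big(\sum_{l<i}\beta_l\Big)^2\Big].\tag{9}$$

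In a bulk block, (7) and (8) are $O(\kappa/N)$, so (9) is $O(\kappa p/N)$. With our choice of $L$, Lemma 2(d) gives $\mathbb P(\mathcal A_{p+1}^c)\le Ce^{-cN}$. This proves the first bound in (a). The stopped increments $\langle\mathbf 1_J,\eta_i\rangle/\sqrt n$ of $t_{iJ}$ have size $O(1/N)$ and drift $O(\kappa/N)$. Since $t_{1J}=|J|/n+O(1/N)$, the second bound follows.

For (b), inequalities (7)–(9) give
$$\mathbb E\max_{i\le p_I+1}\rho_i^2\le C(1/d_*+K/\sqrt n)\to0 .$$
Also $\sum_{i\le p_I}\mathbb P(\mathcal E_i^c)\le Ce^{-cd_*}+\sqrt n\,\kappa\to0$. Hence $\mathbb P(\mathcal A_{p_I+1})\to1$.

Write $\delta_i=\mathbb E[\Delta_i1_{\mathcal A_i}]$. If $p\le\nu/2$, the bulk estimate gives $\kappa\sum_i\delta_i\le C\kappa^2p^2/N=o(p^2/N^2)$.

Suppose $p>\nu/2$. For $d=d_i\ge\sqrt n$, (9) with $\Delta\le L$ first gives $\delta_i\le CK/d$. Insert this bound in (8), using Jensen's inequality, and apply (9) again:
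$$\delta_i\le C\Big[\frac1d+\frac K{\sqrt{nd}}+\Big(\frac Kd\Big)^{3/2}+\frac{nK}{d^3}\Big].$$
These bounds sum to $O(\log n+K)$. The indices with $d_i<\sqrt n$ contribute at most $L\sqrt n$. Thus $\kappa\sum_i\delta_i\le C\kappa\sqrt N\to0$, which suffices because $p\asymp N$. ∎

For each row write $Z_i=S_i+W_i+U_i$, where
$$S_i=\|x_i\|^2/n,\qquad W_i=x_i^\top Q_i^\circ x_i,\qquad U_i=\sum_a(q_{ia}-1/n)x_{ia}^2 .$$
Put $\bar S_i=\max(S_i,1/2)$ and $w_i^2=1/d_i-1/n$. By (3), $\mathbb E\phi(S_i-1)\le C\kappa$. Hoeffding's inequality for the truncated squares gives $\mathbb P(S_i<1/2)\le e^{-cN}$. Furthermore,
$$\mathbb E_iW_i^2=2w_i^2-2\Delta_i/n,\qquad \mathbb E_i[U_i^2/\bar S_i]\le C\kappa\Delta_i .\tag{10}$$
The identity is Lemma 2(c). For the inequality, apply (5) to the traceless diagonal matrix with entries $b_a=q_{ia}-1/n$, and use
$$\Big(\sum_ab_a\mathbb Er_a\Big)^2\le\kappa^2\Delta_i,\qquad \Big(\sum_ab_ar_a\Big)^2\le nS_i\sum_ab_a^2r_a .$$

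## 5. Proof of Theorem 2

We use $k+1$ blocks: each group by itself, and the pooled block with cells $I_1,\dots,I_k$. The pooled block is bulk. Let $p'=\min(p,\min_jm_j-d_*)$. Then $p-p'\le d_*$, and $p'<p$ forces $\sigma^2\ge c\log N$.

For each of these blocks,
$$\sum_{i\le p'}w_i^2=g(p/n)+o(\sigma^2),\qquad \sum_{i\le p'}w_i^2\le C\frac{p^2}{N^2}\log N,\qquad \sum_{i\le p'}w_i^{5/2}=o\big((p/N)^{5/2}\big).\tag{11}$$
To check this, compare with an integral to get $\sum_{i\le p}w_i^2=g(p/n)+O(w_p^2)$. If $p\le n/2$, use $w_i^2\le Cp/N^2$. If $p>n/2$, use $w_i^2\le1/d_i$ and $d_{p'}>d_*$, and note that either $d_p\ge\sqrt N$ or $\sigma^2\ge c\log N$.

**Proposition 4.** Under (H), each of these blocks satisfies
$$\log\det(A_I/\nu)=\lambda(\nu)+\sum_{i\le p}\log S_i+\sum_{i\le p'}W_i+o_P(\sigma).$$

*Proof.* Let $h_i=1/\bar S_i-1$ and $R_i=W_ih_i+U_i/\bar S_i$. When $S_i\ge1/2$, we have $Z_i/S_i=1+W_i+R_i$. Since $|h_i|\le1$ and $\mathbb Eh_i^2\le C\kappa$, Hölder's inequality and (10) give
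$$\mathbb E_iR_i^2\le C(w_i^2\kappa^{1/5}+\kappa\Delta_i).$$
By Lemma 3(b) and (11),
$$\sum_{i\le p'}\mathbb E[R_i^21_{\mathcal A_i}]=o(p^2/N^2).\tag{12}$$

Next we bound the conditional mean of $R_i$. For $a\ne b$, the expectation $\mathbb E[x_{ia}x_{ib}h_i]$ depends only on the cells of $a$ and $b$. Call it $\varrho_J$ when both lie in $J$. The entries of $Q_i$ sum to zero over each product of two cells. Hence
$$\mathbb E_i[W_ih_i]=-\sum_Jt_{iJ}\varrho_J .$$
Cauchy–Schwarz, applied to $h_i\sum_{a\ne b\in J}x_{ia}x_{ib}$, gives $\varrho_J=O(\sqrt\kappa/N)$.

Let $S_{iJ}$ be the average of $x_{ia}^2$ over $J$. Then
$$\mathbb E_i[U_i/\bar S_i]=\sum_J(t_{iJ}-|J|/n)\,\mathbb E[S_{iJ}h_i].$$
This vanishes for a block with one cell. In general $\mathbb E[S_{iJ}h_i]=O(\kappa)$, because $\mathbb E[S_ih_i]=O(e^{-cN})$ and $|(S_{iJ}-S_i)h_i|\le\phi(S_{iJ}-S_i)+h_i^2$. Applying Lemma 3(a) to the pooled block, we get in all cases
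$$\sum_{i\le p'}\mathbb E|\mathbb E_iR_i|\le C\frac pN\big(\sqrt\kappa+p\kappa^2+\sqrt p\,\kappa\big)=o(p/N).$$
Together with (12), this shows that $\sum_{i\le p'}R_i=o_P(p/N)$.

By (11), (12) and Lemma 2(c), $\max_{i\le p'}(|W_i|+|R_i|)\to0$ in probability. We may therefore expand
$$\log(Z_i/S_i)=W_i+R_i-\tfrac12W_i^2+O\big(|W_i|^{5/2}+|W_iR_i|+R_i^2\big).$$
The errors sum to $o_P(\sigma)$, by Cauchy–Schwarz for the middle term.

The von Bahr–Esseen inequality for martingale differences states that $\mathbb E|\sum_i\eta_i|^{5/4}\le C\sum_i\mathbb E|\eta_i|^{5/4}$. With (11), it gives $\sum_{i\le p'}(W_i^2-\mathbb E_iW_i^2)=o_P(p^2/N^2)$. By (10) and Lemma 3(b),
$$\sum_{i\le p'}\log(Z_i/S_i)=\sum_{i\le p'}(W_i-w_i^2)+o_P(\sigma).$$

It remains to treat the at most $d_*$ rows with $i>p'$. If $d_i>d_*$, then $Z_i\ge1/16$ except with probability $Ce^{-cd_*}$. If $d_i\le d_*$, then $d_{p'+1}\le2d_*$. On $\mathcal A_{p'+1}$, any $\mathcal F_{i-1}$-measurable unit vector $e$ in the range of $P_i$ then satisfies
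$$e_a^2\le(P_{p'+1})_{aa}\le Cd_*/\sqrt N .$$
The Berry–Esseen error for $\langle e,x_i\rangle$ is at most $C\sum_a|e_a|^{5/2}\le Cd_*^{1/4}N^{-1/8}$. So $d_iZ_i\ge\langle e,x_i\rangle^2\ge(\log N)^{-2}$, except with conditional probability $O(1/\log N)$.

Markov's inequality gives $Z_i,S_i\le\log N$ except with probability $O(1/\log N)$. A union bound shows that the last rows contribute $O_P(d_*^2)=o_P(\sigma)$. Finally,
$$\lambda(\nu)=\sum_{i\le p}\big[\log(d_i/\nu)-w_i^2\big]+O(p/N^2),$$
which completes the proof. ∎

From now on, a second index $j$ refers to the block $I_j$, and quantities without it refer to the pooled block. Proposition 4 gives
$$T=\mu+B+\sum_{i\le p'}M_i+o_P(\sigma),$$
where
$$B=\sum_{i\le p}\Big(\log S_i-\sum_jc_j\log S_{ij}\Big),\qquad M_i=W_i-\sum_jc_jW_{ij}.$$

**The term $B$.** With probability tending to one we may replace $\log$ by $\ell$. Replacing $c_j$ by $\gamma_j=c_j+O(1/N)$ costs $O_P(p\sqrt\kappa/N)=O_P(\sqrt p\,\kappa)$. Apply Lemma 1 to each row, with
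$$F(u)=\ell\Big(1+\sum_ju_j\Big)-\sum_j\gamma_j\ell(1+u_j/\gamma_j)$$
and with $z_a$ equal to $u_{ia}$ times the $j$th basis vector for $a\in I_j$. Since the rows are independent, under (A) alone we obtain
$$B=\Psi+b_N+O_P(\sqrt p\,\kappa),\qquad b_N=O(p\kappa^2)\text{ deterministic}.\tag{13}$$
Under (H), (2) gives $B=\Psi+o_P(\sigma)$.

**The martingale.** On the events of Lemma 3(b), the range of $P_{ij}$, extended by zeros, lies in the range of $P_i$. Hence $\operatorname{tr}(Q_iQ_{ij})=1/d_i$. Also
$$\langle q_i,q_{ij}\rangle=\frac{t_{iI_j}}{n_j}+\sum_{a\in I_j}\Big(q_{ia}-\frac1N\Big)\Big((q_{ij})_a-\frac1{n_j}\Big).$$
It follows that
$$\mathbb E_i[W_iW_{ij}]=2w_i^2+O\big((\Delta_i+\Delta_{ij}+|t_{iI_j}-\gamma_j|)/N\big).$$
The $W_{ij}$ for different $j$ are conditionally independent. By (10), (11) and Lemma 3,
$$\sum_{i\le p'}\mathbb E_iM_i^2=2\sum_{i\le p'}\Big(\sum_jc_j^2w_{ij}^2-w_i^2\Big)+o_P(\sigma^2)=\sigma^2(1+o_P(1)).$$
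Moreover $\sum_{i\le p'}\mathbb E|M_i|^{5/2}=o(\sigma^{5/2})$. Using von Bahr–Esseen again, we obtain
$$\sigma^{-2}\sum_{i\le p'}M_i^2\to1\text{ in probability},\qquad \sigma^{-2}\,\mathbb E\max_{i\le p'}M_i^2\to0.\tag{14}$$
By McLeish's theorem [16], any martingale difference array satisfying (14) has $\sum_iM_i/\sigma\Rightarrow N(0,1)$.

**Independence.** Let $\mathcal G$ be generated by the multisets $\{x_{ia}:a\in I_j\}$ for all $i,j$. Then $\Psi$ is $\mathcal G$-measurable. Given $\mathcal G$, the rows are independently and uniformly permuted within groups.

Let $\bar M_i=\mathbb E[M_i\mid\mathcal F_{i-1}\vee\mathcal G]$. Because the matrices $Q$ sum to zero over products of cells, $\bar M_i$ is a linear combination, with bounded $\mathcal F_{i-1}$-measurable coefficients, of
$$\frac1{n_j(n_j-1)}\sum_{a\ne b\in I_j}x_{ia}x_{ib},\qquad j=1,\dots,k .$$
So the $\bar M_i$ are $(\mathcal F_i)$-martingale differences with $\sum_i\mathbb E\bar M_i^2=O(p/N^2)=o(\sigma^2)$.

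The variables $M_i-\bar M_i$ therefore satisfy (14), and they are martingale differences for $(\mathcal F_i\vee\mathcal G)$. Both properties survive conditioning on any events $E_N\in\mathcal G$ with $\inf_N\mathbb P(E_N)>0$. Hence $G\Rightarrow N(0,1)$ under every such conditioning, also along subsequences.

Apply this to the events on which the real or imaginary part of $\mathbb E[e^{\mathrm isG}\mid\mathcal G]-e^{-s^2/2}$ is above $\epsilon$, or below $-\epsilon$. Each of these events must have probability tending to zero. This proves the first assertion.

If the fourth moments are finite, dominated convergence gives
$$N^2f_j(u_{ia})-\tfrac12f_j''(0)(x_{ia}^2-1)^2\to0\quad\text{in }L^1 .$$
By the law of large numbers, $\Psi=\frac p{2N}\sum_j(1-\gamma_j)(\mathbb E\xi_j^4-1)+o_P(p/N)$. This proves (1). ∎

## 6. Proof of Theorem 1

By Theorem 2 it suffices to prove $\widehat\Psi-\Psi=o_P(p/N)$. We treat each half separately. Fix a half $J\subset I_j$, and write $f=f_j$ and $d=d_J\ge cN$. The complement of $J$ is a bulk block. Put
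$$\Omega=(1-2/|J|)\,d\,(A^{(J)})^{-1}.$$

**Lemma 5.** Under (H), $0<\Omega_{ii}\le C$ for all $i$ with probability tending to one, and
$$\sum_i(\Omega_{ii}-1)^2=O_P(p\kappa),\qquad \sum_i(\Omega_{ii}-1)=O_P(p\kappa+\sqrt p),\qquad \|\Omega^\circ\|_F^2=(1+o_P(1))\frac{p^2}d .$$

*Proof.* Let $Z^{(i)}=S_i+W^{(i)}+U^{(i)}$ be the variable $Z_p$ obtained when row $i$ is placed last. By Lemma 2(d), outside an exponentially unlikely event, $A^{(J)}$ is invertible and all $Z^{(i)}\ge1/16$. On that event's complement, $\Omega_{ii}=(1+O(1/N))/Z^{(i)}$.

For $z\ge1/16$, both $(1/z-1)^2$ and $|1/z-1+(z-1)|$ are at most $C\phi(z-1)$. Also $\mathbb E\phi(Z^{(i)}-1)\le C\kappa$ by Lemma 2(a). This gives the first estimate.

For the second estimate it remains to bound $\sum_i(Z^{(i)}-1)$. By (3), $\sum_i(S_i-1)=O_P(\sqrt{p\kappa}+p\kappa)$. By (10), $\mathbb E|W^{(i)}|\le C\sqrt p/N$. By (5) and Lemma 3(a), $\mathbb E|U^{(i)}|\le C\kappa$. These bounds suffice.

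For $i\ne l$, let $P^{il}$ be the projection of rank $d+2$ that omits rows $i$ and $l$. Put $\chi_{il}=x_i^\top P^{il}x_l/\sqrt{d+2}$. Inverting a $2\times2$ Schur complement gives
$$(d+2)\,\Omega_{il}^2=\chi_{il}^2\Big(\frac{(d+2)\,\Omega_{ii}}{x_l^\top P^{il}x_l}\Big)^2 .$$
The last factor tends to 1 in probability. It is bounded for all pairs outside an exponentially unlikely event. By Lemma 2(c), $\mathbb E\chi_{il}^2=1$ and $\mathbb E|\chi_{il}|^{5/2}\le C$. So it suffices to show that the average of the $\chi_{il}^2$ tends to 1 in probability.

Take disjoint pairs $\{i,l\}$ and $\{i',l'\}$, and let $\tilde P$ omit all four rows. Outside an exponentially unlikely event, $\tilde P-P^{il}$ is a rank-two projection. It is independent of $x_i$ and $x_l$. Replacing $P^{il}$ by $\tilde P$ therefore changes $\chi_{il}$ by $o_P(1)$, and likewise for $\chi_{i'l'}$.

Given $\tilde P$, the two modified variables are independent, with second moments $1+o(1)$ and bounded moments of order $5/2$. Thus, for fixed $L$,
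$$\limsup\big|\mathbb E(\chi_{il}^2\wedge L-1)(\chi_{i'l'}^2\wedge L-1)\big|\le CL^{-1/2},\qquad \mathbb E(\chi_{il}^2-L)_+\le CL^{-1/4}.$$
Overlapping pairs form a fraction $O(1/p)$ of all pairs of pairs. Letting $N\to\infty$ and then $L\to\infty$ finishes the proof. ∎

Condition on the data outside $J$. It suffices to treat deterministic matrices $\Omega$ that satisfy Lemma 5 with $O,o$ in place of $O_P,o_P$. For $a\in J$, put
$$u_a=\sum_i\Omega_{ii}u_{ia},\qquad v_a=X_a^\top\Omega^\circ X_a/N,\qquad z_a=u_a+v_a .$$
These variables are centered and i.i.d. across $a$. Let $\varepsilon=p\kappa/N$. Then
$$\tau^2:=\mathbb Ev_a^2=(1+o(1))\frac{2p^2}{N^2d},\qquad \mathbb E\phi(u_a)+\mathbb E\phi(z_a)\le C\varepsilon,\qquad N\varepsilon^2+\sqrt N\varepsilon=o(p/N).$$

**Step 1: removing the averages.** Expanding $D_a$ gives
$$\hat u_a=z_a-\bar z+e_a-\bar e,\qquad e_a=-\frac2{N(|J|-2)}\sum_{b\in J\setminus\{a\}}X_b^\top\Omega X_a .$$
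Since $\|\Omega\|_F^2\le Cp$, we have $\sum_a(e_a-\bar e)^2=O_P(p/N^2)$. By (3) and (4), both $N\bar z$ and $\sum_af'(z_a)$ are $O_P(\sqrt{N\varepsilon}+N\varepsilon)$. Also $\sum_af'(z_a)^2=O_P(N\varepsilon)$. Taylor's formula and Cauchy–Schwarz give
$$\sum_af(\hat u_a)-\sum_af(z_a)=O_P\big(\varepsilon+N\varepsilon^2+p\sqrt\kappa/N+p/N^2\big)=o_P(p/N).$$

**Step 2: removing the off-diagonal part.** We have
$$f(u+v)=f(u)+f'(u)v+\tfrac12f''(0)v^2+O\big(v^2\min(1,|u|)+|v|^{5/2}\big).$$
By Hölder's inequality and Lemma 2(c), the expected remainder is $o(\tau^2)$. For the same reason, $\mathbb E[f'(u_a)^2v_a^2]=o(\tau^2)$. Note that $N\tau^2=O(p^2/N^2)$.

Every monomial of $v_a$ contains a centered factor independent of $x_{ia}$, so $\mathbb E[v_af'(\Omega_{ii}u_{ia})]=0$. Lemma 1, applied to $f'$, then gives $|\mathbb E[f'(u_a)v_a]|\le C\varepsilon\tau$. Hence $\sum_af'(u_a)v_a=o_P(p/N)$.

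The variables $v_a^2/\tau^2$ are bounded in $L^{5/4}$, so $\sum_av_a^2=|J|\tau^2(1+o_P(1))$. Therefore
$$\sum_af(z_a)=\sum_af(u_a)+\frac{(1-\gamma_j)|J|p^2}{\gamma_jN^2d}+o_P(p/N).$$

**Step 3: separating the entries.** By Lemma 1 and the independence of the columns,
$$\sum_af(u_a)=\sum_{a,i}f(\Omega_{ii}u_{ia})+O_P(N\varepsilon^2+\sqrt N\varepsilon).$$

**Step 4: replacing $\Omega_{ii}$ by 1.** For $0\le\omega\le C$ and $u\ge-1/N$,
$$|f(\omega u)-f(u)|^2+|f(\omega u)-f(u)-(\omega-1)uf'(u)|\le C(\omega-1)^2\phi(u).$$
For $\omega\ge1/2$, this follows from $|uf'(\omega u)|+u^2|f''(\omega u)|\le C\min(u^2,1)$. For $\omega<1/2$, use also that $|f(\omega u)|+f(\omega u)^2\le C\phi(u)$ for all $\omega\in[0,1]$.

By Lemma 5, the sum $\sum_{a,i}[f(\Omega_{ii}u_{ia})-f(u_{ia})]$ has variance $O(p\kappa^2)$ and mean $O(p\kappa^2+\sqrt p\,\kappa)$. By (2) it is $o_P(p/N)$.

Summing the four steps over the $2k$ halves gives $\widehat\Psi-\Psi=o_P(p/N)$. ∎

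## 7. Proof of Theorem 3

All blocks are now bulk, and $\sigma$ converges to a positive limit. Whenever (H) holds, Theorem 2 gives
$$\mathbb Ee^{\mathrm is(T-\mu)}=e^{-\sigma^2s^2/2}\,\mathbb Ee^{\mathrm is\Psi}+o(1).\tag{15}$$

**(b)** Here (H) holds. Let $h_j=e^{\mathrm isf_j}-1-\mathrm isf_j$, so that $|h_j'(u)|\le C\min(u^3,1)$ for $u\ge0$. For $a\in I_j$ and $u>0$, the quantity $pn_j\mathbb P(u_{ia}>u)$ is at most $Cu^{-2}$ and tends to $y\gamma_j\theta_ju^{-2}$. On $[-1/N,0]$ we have $h_j=O(N^{-4})$. Integration by parts and dominated convergence give
$$pn_j\,\mathbb Eh_j(u_{ia})\to2y\gamma_j\theta_j\int_0^\infty h_j(u)u^{-3}\,du .$$
The logarithm of the characteristic function of $f_j(u_{ia})-\mathbb Ef_j(u_{ia})$ is $\mathbb Eh_j(u_{ia})+O(\kappa^2/N^2)$. Summing over the entries and using (15) proves (b).

**(a)** The two sufficiency statements follow from (b) with all $\theta_j=0$, and from (1). For necessity we use a coupling in the spirit of Chatterjee [15].

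Suppose $T-a_N$ is tight, but $\Lambda=pn_j\mathbb P(\xi_j^2>N)\to\infty$ along a subsequence, for some $j$. Form $X'$ by replacing a uniformly chosen entry $(i,a)$ of group $j$ by an independent copy of $\xi_j$ conditioned on $\xi_j^2>N$. The density of the law of $X'$ with respect to that of $X$ is
$$\Lambda^{-1}\,\#\{(l,b):b\in I_j,\ x_{lb}^2>N\}.$$
So the total variation distance between the two laws is at most $\Lambda^{-1/2}\to0$.

Let $\delta$ be the change in that entry. With probability tending to one, $u=\delta^2/N\ge1/2$. In the pooled block and in block $j$, place row $i$ last. The determinant is multiplied by $Z'/Z$, where
$$Z'=Z+2\delta(Qx_i)_a+\delta^2q_a .$$
In probability, $Z\to1$ by Lemma 2(a) and $nq_a\to1$ by Lemma 3(a). Also $\mathbb E(Qx_i)_a^2\le C/N^2$. Thus $Z'/Z=(1+\delta^2/n)(1+o_P(1))$, and
$$T'-T=\log(1+u)-c_j\log(1+u/\gamma_j)+o_P(1).$$
The function on the right increases on $u\ge1/2$, and its value at $1/2$ has a positive limit. So $\mathbb P(T'\ge T+c)\to1$ for some $c>0$. Uniformly in $t$,
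$$\mathbb P(T\le t+c)\le\mathbb P(T'\le t+c)+o(1)\le\mathbb P(T\le t)+o(1).$$
This contradicts tightness.

Hence $N^2\mathbb P(\xi_j^2>N)$ is bounded. Consecutive values of $N$ have bounded ratio, so $\sup_tt^4\mathbb P(|\xi_j|>t)<\infty$. Therefore (H) and (15) hold.

If $(T-a_N)/\sigma\Rightarrow N(0,1)$, then (15) forces $|\mathbb Ee^{\mathrm is\Psi}|\to1$ for every $s$. So the symmetrization of $\Psi$ tends to zero in probability. By Lévy's inequality, so does its largest summand in absolute value. Each symmetrized summand from group $j$ exceeds a fixed $c>0$ with probability at least $\frac12\mathbb P(\xi_j^2>N)$. Thus $N^2\mathbb P(\xi_j^2>N)\to0$, which gives $t^4\mathbb P(|\xi_j|>t)\to0$.

If $T-\mu$ is tight, then so is $\Psi$. Its summands are independent and nonnegative, so
$$\mathbb Ee^{-\Psi}\le\exp\Big\{-c\sum_{j}\sum_{a\in I_j}\sum_i\mathbb E[f_j(u_{ia})\wedge1]\Big\}.$$
Hence $N^2\mathbb E[f_j(u_{ia})\wedge1]$ is bounded, and Fatou's lemma gives $\mathbb E\xi_j^4<\infty$.

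**(c)** Karamata's theorem gives $K\asymp N^2\bar F(\sqrt N)\to\infty$. On $[-1/N,\infty)$ we have $f_j^2+|f_j|^3\le C\phi$. Also $\operatorname{Var}f_j(u_{ia})\ge c\,\mathbb P(\xi_j^2>N)$. So $\operatorname{Var}\Psi\asymp K$, and the third absolute moments of the summands total $O(K)$. By Lyapunov's theorem, $\Psi$ is asymptotically normal.

For each block put $\Phi=\sum_{i\le p}\log(Z_i/S_i)$. Up to a constant, $T-B$ is a bounded linear combination of these $k+1$ variables. Let $\mathcal B$ be the event that all $S_i\ge1/2$ and all $Z_i,Z^{(i)}\ge1/16$, where $Z^{(i)}$ is obtained by placing row $i$ last. Then $\mathbb P(\mathcal B^c)\le Ce^{-cN}$. On $\mathcal B$ we have $|\Phi|\le\sum_i(C+\log_+S_i)$, so $\mathbb E[\Phi^41_{\mathcal B}]\le CN^4$.

On $\mathcal B$, the difference $\Phi-\log(Z^{(i)}/S_i)$ is a function of the other rows. The inequality $\log^2(z/s)\le(z-s)^2/(zs)$, together with (10) and Lemma 3(a), gives
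$$\mathbb E\big[\log^2(Z^{(i)}/S_i)1_{\mathcal B}\big]\le C(1/N+\kappa^2).$$
Apply the Efron–Stein inequality to $\Phi1_{\mathcal B}$, resampling one row at a time. Configurations outside $\mathcal B$ contribute an exponentially small amount, by Cauchy–Schwarz. Therefore
$$\operatorname{Var}(\Phi1_{\mathcal B})\le C(1+N\kappa^2)=o(K).$$
With (13), this shows that $T-\Psi$ is a deterministic constant plus $o_P(\sqrt K)$. ∎

## 8. The one-sample test

Let $k=1$, $m=N-1$, and let $\Gamma$ be orthogonal, so that the covariance is the identity. Put
$$T=\operatorname{tr}(A/m)-\log\det(A/m)-p,\qquad \mu=-\lambda(m),\qquad \sigma^2=2g(p/N).$$
With $f(u)=u-\ell(1+u)$ and $D_a=\|y_a-\bar y\|^2$, put
$$\Psi=\sum_{i,a}f(u_{ia}),\qquad \widehat\Psi=\sum_af\Big(\frac{D_a-\bar D}{N-2}\Big).$$

**Theorem 4.** With these definitions, Theorem 1 and the first assertion of Theorem 2 hold under (A) and (H).

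This extends [1, Theorem 3.1].

*Proof.* We have
$$\operatorname{tr}(A/m)=\sum_i\big(S_i+x_i^\top Q_1^\circ x_i\big)=\sum_iS_i+O_P(\sqrt p/N).$$
Proposition 4 applies to the single block. Together with Lemma 1, it gives $T=\mu+\Psi-\sum_{i\le p'}W_i+o_P(\sigma)$. The martingale and conditioning arguments of Section 5 apply with $M_i=-W_i$. Finally, Steps 1 and 3 of Section 6, with $J=\{1,\dots,N\}$ and $\Omega=I$, give $\widehat\Psi-\Psi=o_P(p/N)$. ∎
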